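\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{Can Any Symmetry Unify Color Superconductivity and Chiral Symmetry
Breaking ?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The chiral and diquark condensates of QCD can be combined into an $SO(10)$
vector, but in $(4-\epsilon)$ dimensions the corresponding bicritical point
needs an extra fine-tuning. We extend this obstruction beyond perturbation
theory and beyond $SO(10)$. In any $SO(n)$ invariant theory with a
non-negative Euclidean time evolution kernel, the gap of the rank $\ell$
multiplet is at most $\ell(\ell+n-2)/(n-1)$ times the gap of the vector.
Hence every 3-d conformal $SO(10)$ point of this kind is unstable unless
$\eta \geq 1/8$, five times the value in the $O(10)$ model. In
$(4-\epsilon)$ dimensions we prove, for arbitrary symmetry groups and gauge
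fields, that a flop line between order parameters with more than four
components in total never ends at a stable fixed point.
\end{abstract}

\maketitle

Some of the few exact statements about the hadron spectrum are inequalities.
They follow from the positivity of the Euclidean measure, and they hold
however strong the coupling is \cite{Wei83}. Critical exponents also form a
spectrum, because the scaling dimensions of a conformal theory are its energy
levels on a sphere \cite{Car85}. One may thus hope that positivity also
restricts the symmetries that can emerge at a critical point. The classic
setting for this question is the spin flop line of an anisotropic
antiferromagnet. Near four dimensions its bicritical end point has an $SO(3)$
symmetry which the Hamiltonian lacks \cite{Kos76}. Zhang's $SO(5)$ theory
applies the same idea to the cuprates \cite{Zha97}.

Chandrasekharan and Wiese carried the idea over to dense QCD \cite{Cha00}.
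They joined the $N=6$ real components of the diquark condensate and the $M=4$
components of the chiral condensate into a vector with $n=N+M=10$ components.
Treating color as a global symmetry, they found that the $SO(10)$ fixed point
is unstable at one loop, and they left the 3-d problem open. Since then the
$O(N)\otimes O(M)$ model has been studied in detail. A scaling argument shows
that its decoupled fixed point is stable in the cases of interest
\cite{Aha02}. Resummed five-loop series indicate that the 3-d Wilson-Fisher
fixed point is unstable for all $n\geq 3$ \cite{Cal03}. For small $n$ this is
supported by simulations \cite{Has11}, by the functional renormalization
group \cite{Eic13}, and for $n=3$ by the numerical conformal bootstrap
\cite{Che21}. The bootstrap also yields numerical necessary conditions for
symmetry enhancement \cite{Nak16,Ree20}. For general quartic interactions
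near four dimensions, it is known that the stable fixed point is unique and
that the fixed point couplings are bounded \cite{Bre74,Mic84,Ryc19}.

Here we ask if unification can be rescued by another, strongly coupled
$SO(10)$ point in three dimensions, or by other groups, order parameters or
gauge fields. We obtain three results, which to our knowledge are new. The
first is an exact inequality for the scaling dimension $\Delta_\ell$ of the
lowest scalar operator in the symmetric traceless rank $\ell$ representation,
\begin{equation}
\label{main}
\Delta_\ell \leq R_\ell\,\Delta_1, \qquad
R_\ell = \frac{\ell(\ell+n-2)}{n-1}.
\end{equation}
It holds in any dimension, at any $SO(n)$ symmetric conformal fixed point
that is positive in a sense defined below. It uses no expansion and is not
limited to the Wilson-Fisher fixed point. For $n=10$ and $d=3$ it gives a
symmetry breaking perturbation with exponent $y\geq(1-8\eta)/3$. The second
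result is that in $(4-\epsilon)$ dimensions no theory of scalars and gauge
fields has a stable bicritical point with $N+M\geq5$. The third limits the
number of symmetry generators that can connect two order parameters, with or
without a flop line. Near four dimensions it excludes every continuous
unified group for both two and three flavors.

To see where eq.~(\ref{main}) comes from, consider a single rotor on the
sphere $S^{n-1}$ with moment of inertia $I$. It describes the lowest states
of a finite antiferromagnet for $n=3$, and of the chirally broken phase in a
small box for $n=4$ \cite{And52}. Its levels are
$E_\ell=\ell(\ell+n-2)/2I$, so that $E_\ell=R_\ell E_1$. If the length of the
rotor may fluctuate, it stretches as it spins faster, and the higher levels
come down. For a harmonic oscillator, for example, $E_\ell=\ell E_1$. We will
see that the rigid rotor remains the extreme case in the presence of
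arbitrarily many interacting degrees of freedom. The idea is to let the exact
wave function of the vector state define the orientation of the rotor.

Let $q$ denote a field configuration on a time slice of a regularized theory
in a finite volume. The group $SO(n)$ acts on $q$ and preserves the measure
$dq$. The Hamiltonian $H$ has a discrete spectrum and ground state energy
zero. We assume that $e^{-\tau H}$ has an $SO(n)$ invariant kernel with
\begin{equation}
\label{pos}
W(q,q') = W(q',q) \geq 0 .
\end{equation}
Let $E_\ell$ be the lowest energy in the rank $\ell$ representation.
{\it Then}
\begin{equation}
\label{gap}
1-e^{-\tau E_\ell} \leq R_\ell\,(1-e^{-\tau E_1}).
\end{equation}
For the proof, collect the wave functions of the lowest vector multiplet in
$\vec\Psi(q)$, such that $\vec\Psi(Oq)=O\vec\Psi(q)$ for $O\in SO(n)$. Since
$W$ is real, we can choose $\vec\Psi$ real. We write
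\begin{equation}
\vec\Psi(q)=\psi(q)\,\vec u(q), \quad \psi=|\vec\Psi|, \quad
\int dq\,\psi^2=1 .
\end{equation}
Let $Y_\alpha$ be an orthogonal basis of real spherical harmonics of degree
$\ell$ on $S^{n-1}$, with a common norm chosen so that the addition theorem
reads
\begin{equation}
\sum_\alpha Y_\alpha(\vec u)Y_\alpha(\vec u\,')
=Z_\ell(\vec u\cdot\vec u\,'), \quad Z_\ell(1)=1 .
\end{equation}
The Gegenbauer polynomial $Z_\ell(x)$ obeys
\begin{equation}
(1-x^2)Z_\ell''-(n-1)xZ_\ell'+\ell(\ell+n-2)Z_\ell=0,
\end{equation}
which at $x=1$ gives $Z_\ell'(1)=R_\ell$. The derivative $Z_\ell'$ is
proportional to a Gegenbauer polynomial of positive index $n/2$, so its
modulus on $[-1,1]$ is largest at $x=1$ \cite{Sze39}. Integrating
$Z_\ell'\leq R_\ell$ from $x$ to 1, we find
\begin{equation}
\label{tangent}
Z_\ell(x)\geq R_\ell\,x-(R_\ell-1).
\end{equation}
Now define the trial states $\Theta_\alpha=\psi\,Y_\alpha(\vec u)$, with
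$\Theta_\alpha=0$ wherever $\psi=0$. They transform in the rank $\ell$
representation, and $\sum_\alpha\langle\Theta_\alpha|\Theta_\alpha\rangle=1$.
The variational principle gives
\begin{align}
e^{-\tau E_\ell}
&\geq \sum_\alpha\langle\Theta_\alpha|e^{-\tau H}|\Theta_\alpha\rangle
\nonumber\\
&=\int dq\,dq'\,W(q,q')\,\psi\psi'\,Z_\ell(\vec u\cdot\vec u\,')
\nonumber\\
&\geq R_\ell\,e^{-\tau E_1}-(R_\ell-1)\langle\psi|e^{-\tau H}|\psi\rangle ,
\end{align}
where $\psi'=\psi(q')$ and $\vec u\,'=\vec u(q')$. In the last step we used
$W\psi\psi'\geq0$, eq.~(\ref{tangent}), and
$\psi\psi'\,\vec u\cdot\vec u\,'=\vec\Psi(q)\cdot\vec\Psi(q')$. Since
$H\geq0$, the remaining expectation value is at most 1. As $R_\ell\geq1$,
this proves eq.~(\ref{gap}). When eq.~(\ref{pos}) holds for all $\tau$, the
limit $\tau\to0$ gives $E_\ell\leq R_\ell E_1$. The trial states depend on
$q$ only through $\vec\Psi(q)$. They therefore inherit its invariance under
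spatial rotations, reflections or gauge transformations, and the inequality
also holds within the invariant sector.

We now take space to be a sphere $S^{d-1}$ of radius $L$. At a conformal
fixed point its levels are $\Delta/L$ \cite{Car85}. We call the fixed point
{\it positive} if these levels are limits of the levels of rotation and
$SO(n)$ invariant regularized theories that obey eq.~(\ref{pos}).
Eq.~(\ref{main}) then follows from eq.~(\ref{gap}) for $\tau/L\to0$. This
covers every fixed point that can be reached in a scalar theory with a real
$SO(n)$ invariant confining potential, with any number of fields and any
strength of the couplings. Indeed, when the fields are expanded in spherical
harmonics up to a finite angular momentum, $H$ becomes an ordinary
Schr\"odinger operator, and the Feynman-Kac formula gives eq.~(\ref{pos}).
Positivity is required of just one realization of the fixed point. It is not
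required of dense QCD itself, which has a sign problem.

The constant $R_\ell$ in eq.~(\ref{gap}) is optimal, as the rotor shows.
Eq.~(\ref{main}) is saturated in the massless phase of the 2-d XY model,
where $\Delta_\ell=\ell^2\Delta_1$. It is also fairly tight in three
dimensions. At large $n$ it allows $\Delta_2-2\Delta_1$ to be as large as
$1/n$, while the known value is $8/(\pi^2n)\approx0.81/n$ \cite{Kos14}.

Let us apply the inequality to QCD with two massless flavors. We denote the
diquark field by $\phi$ and the chiral field by $\chi$. Under
$G=SU(3)_c\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_B$, the 24 generators
that rotate $\phi$ into $\chi$ form a single real irreducible multiplet.
Their commutators give the rest of $so(10)$. Hence, for these ten fields,
$SO(10)$ is the only connected unified group. Temperature and chemical
potential are used up in tuning the two mass terms, which have rank 0 and
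rank 2. The rank 4 multiplet, however, also has a $G$ invariant component. It
corresponds to the harmonic polynomial
\begin{align}
&M(M+2)(\phi^2)^2+N(N+2)(\chi^2)^2 \nonumber\\
&\qquad -2(N+2)(M+2)\,\phi^2\chi^2 .
\end{align}
In three dimensions $\Delta_1=(1+\eta)/2$, and the renormalization group
exponent $y=3-\Delta_4$ of this perturbation obeys
\begin{equation}
\label{y}
y\geq\frac{n-7-2(n+2)\eta}{n-1}
\;\overset{n=10}{=}\;\frac{1-8\eta}{3}.
\end{equation}
For $y>0$ the operator is not a total derivative. It cannot descend from a
scalar, since it is the lowest scalar in its representation. Scalar
descendants of operators with spin have dimension at least 3 by unitarity.
We conclude that {\it every positive 3-d $SO(10)$ point with $\eta<1/8$
requires an additional fine-tuning.} For the $O(10)$ model, simulations give
$\eta\approx0.023$ \cite{Has22}, and thus $y\gtrsim0.27$. The instability
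would survive even if this value of $\eta$ were too small by a factor of
five.

Next we ask if different fields or groups can help. With more flavors there
are many quartic couplings, and gauge fields modify their flow. We therefore
consider a general theory in $(4-\epsilon)$ dimensions, with real scalars
$\Phi_i$ and potential
$V=\lambda_{ijkl}\Phi_i\Phi_j\Phi_k\Phi_l/4!$. It is invariant under a
compact group $G$, any normal subgroup of which may be gauged. The order
parameters $\phi$ and $\chi$ are two orthogonal real irreducible multiplets
with $N$ and $M$ components. Other scalars may be present too. Cubic
invariants, if there are any, are strongly relevant and are taken to be tuned
to zero. Absorbing $16\pi^2$ in the couplings, the one-loop $\beta$-function
is \cite{Che74}
\begin{equation}
\label{beta}
\beta_V=-\epsilon V-3(C\Phi)\cdot\nabla V+\tfrac12V_{ij}V_{ij}
+\tfrac32\,\tr\,\mathcal{M}^4 .
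\end{equation}
Here $V_{ij}=\partial_i\partial_jV$, $\mathcal{M}^2(\Phi)$ is the gauge boson
mass matrix, and $C\geq0$ is the gauge Casimir operator including the squared
couplings. It takes values $C_1$ and $C_2$ on $\phi$ and $\chi$, and we set
$\epsilon_a=\epsilon+12C_a>0$. The one-loop flow of the gauge couplings does
not depend on $V$. At a stable fixed point the linearization
\begin{equation}
\Omega U=-\epsilon U-3(C\Phi)\cdot\nabla U+V_{ij}U_{ij}
\end{equation}
therefore has no negative eigenvalue on $G$ invariant quartic polynomials
$U$. This is all we will use, and zero eigenvalues are allowed.

Let $P$ and $Q$ project on $\phi$ and $\chi$, and define
$\Lambda(X)_{ij}=\lambda_{ijkl}X_{kl}$. By Schur's lemma there are numbers
$g_1$, $g_2$, $g_3$ such that
\begin{align}
\label{gs}
P\Lambda(P)P&=(N+2)g_1P, & P\Lambda(Q)P&=Mg_3P, \nonumber\\
Q\Lambda(Q)Q&=(M+2)g_2Q, & Q\Lambda(P)Q&=Ng_3Q .
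\end{align}
For $V=[g_1(\phi^2)^2+g_2(\chi^2)^2+2g_3\phi^2\chi^2]/8$ these are the usual
couplings, and in general they are angular averages. The ordered phases are
instead controlled by $\rho_1$ and $\rho_2$, the minima of $8V$ on the unit
spheres of $\phi$ and of $\chi$. We denote the minimizing unit vectors by $e$
and $f$. {\it At any stable fixed point with $N+M\geq5$ one has
$\rho_1,\rho_2>0$ and}
\begin{equation}
\label{kappa}
\kappa=g_3/\sqrt{\rho_1\rho_2}<1 .
\end{equation}

Before proving this, let us show that it excludes a flop line. To leading
order in $\epsilon$, the phases near the fixed point are found by minimizing
$V-(t_1\phi^2+t_2\chi^2)/2$. The two pure phases are degenerate when
$t_1/\sqrt{\rho_1}=t_2/\sqrt{\rho_2}=t>0$, and both then have energy
$-t^2/2$. Compare them with the mixed configurations
\begin{equation}
\phi=(t^2/\rho_1)^{1/4}e, \quad \chi=\pm(t^2/\rho_2)^{1/4}Of, \quad O\in G .
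\end{equation}
Averaging over the sign removes the terms odd in $\chi$. Averaging over $O$
turns $(Of)(Of)^T$ into $Q/M$. The average energy is thus
$-t^2(3-\kappa)/4$. For $\kappa<1$ some mixed configuration lies below both
pure phases, and these cannot border on each other. Hence a bicritical point
needs $\kappa\geq1$. For isotropic potentials this is the criterion of Liu
and Fisher \cite{Liu73}.

The proof of eq.~(\ref{kappa}) combines two inequalities. The first comes
from stability. Let $\langle U,U'\rangle=u_{ijkl}u'_{ijkl}$ be the
contraction of the coupling tensors of two quartic polynomials. The
expression
$\langle U',V_{ij}U_{ij}\rangle=6u'_{ijkl}\lambda_{klrs}u_{rsij}$ is
symmetric in $U$, $U'$ and $V$. Hence $\Omega$ is a symmetric operator, and
stability means $\langle U,\Omega U\rangle\geq0$. We choose
$U=[x_1(\phi^2)^2+x_2(\chi^2)^2+2x_3\phi^2\chi^2]/8$, which is invariant for
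every $G$. Eq.~(\ref{gs}) gives
\begin{align}
\tfrac13\langle V,U\rangle={}&N(N+2)g_1x_1+M(M+2)g_2x_2 \nonumber\\
&+2NMg_3x_3 .
\end{align}
The polynomial $U_{ij}U_{ij}/2$ has the same form as $U$, with coefficients
$(N+8)x_1^2+Mx_3^2$, $(M+8)x_2^2+Nx_3^2$ and
$x_3[(N+2)x_1+(M+2)x_2+4x_3]$. Using
$\langle U,V_{ij}U_{ij}\rangle=\langle V,U_{ij}U_{ij}\rangle$ we obtain
\begin{align}
\label{hess}
\tfrac13\langle U,\Omega U\rangle={}&N(N+2)h_1x_1^2+M(M+2)h_2x_2^2
\nonumber\\
&+4NMg_3x_3[(N+2)x_1+(M+2)x_2] \nonumber\\
&+2NM(8g_3-D)x_3^2 ,
\end{align}
where
\begin{align}
\label{defs}
h_1&=2(N+8)g_1-\epsilon_1, \quad h_2=2(M+8)g_2-\epsilon_2, \nonumber\\
D&=\tfrac12(\epsilon_1+\epsilon_2)-(N+2)g_1-(M+2)g_2 .
\end{align}
All other couplings in $V$ have dropped out. Stability requires
$h_1,h_2\geq0$, and thus $g_1,g_2>0$. If $g_3\neq0$ it requires $h_1,h_2>0$.
Putting $x_1=-2Mg_3/h_1$, $x_2=-2Ng_3/h_2$ and $x_3=1$ then gives
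\begin{align}
\label{stab}
D&\leq 8g_3-2Kg_3^2\leq 8/K, \nonumber\\
K&=M(N+2)/h_1+N(M+2)/h_2 .
\end{align}

The second inequality comes from the fixed point equation at $\Phi=e$. With
$B_{ij}=\lambda_{ijkl}e_ke_l$ and $\tr\,\mathcal{M}^4\geq0$,
eq.~(\ref{beta}) implies $\epsilon_1\rho_1\geq\tr B^2$. Because
$\tr\,PB=(N+2)g_1>0$, we have $\rho_1>0$. The diagonal element of $B$ along
$e$ is $3\rho_1$. The other $N-1$ diagonal elements in the $\phi$ block add
up to $(N-1)\rho_1+(N+2)(g_1-\rho_1)$, and the $M$ diagonal elements in the
$\chi$ block add up to $Mg_3$. Dropping all other elements and applying the
Cauchy-Schwarz inequality to both sums, we find
\begin{align}
\epsilon_1\rho_1\geq{}&(N+8)\rho_1^2+2(N+2)\rho_1(g_1-\rho_1) \nonumber\\
&+\frac{(N+2)^2}{N-1}(g_1-\rho_1)^2+Mg_3^2 .
\end{align}
For $N=1$ one has $g_1=\rho_1$, and the third term is absent. Since
$(N+2)^2-12(N-1)=(N-4)^2\geq0$, it follows for all $N$ that
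\begin{align}
\label{fix}
\epsilon_1\geq{}&2(N+2)g_1+(4-N)\rho_1 \nonumber\\
&+[12(g_1-\rho_1)^2+Mg_3^2]/\rho_1 .
\end{align}
The same argument at $\Phi=f$ gives $\rho_2>0$, and eq.~(\ref{fix}) with
$1\leftrightarrow2$ and $N\leftrightarrow M$.

Suppose now that $\kappa\geq1$. Then $g_3>0$, $Mg_3^2/\rho_1\geq M\rho_2$ and
$Ng_3^2/\rho_2\geq N\rho_1$. Adding the two versions of eq.~(\ref{fix})
yields
\begin{equation}
\label{D}
D\geq\sum_{a=1,2}\Big[2\rho_a+\frac{6(g_a-\rho_a)^2}{\rho_a}\Big]
\geq c\,(g_1+g_2),
\end{equation}
with $c=8\sqrt3-12$. The last step uses $8\rho+6g^2/\rho\geq8\sqrt3\,g$. From
eq.~(\ref{defs}) and $12/c=3+2\sqrt3$ we get
\begin{equation}
\label{h}
h_1+h_2=12(g_1+g_2)-2D\leq(1+2\sqrt3)D .
\end{equation}
Define $\Sigma=[\sqrt{M(N+2)}+\sqrt{N(M+2)}\,]^2$. The Cauchy-Schwarz
inequality and eqs.~(\ref{stab}) and (\ref{h}) give
\begin{equation}
\label{final}
\Sigma\leq K(h_1+h_2)\leq8(1+2\sqrt3)<35.72 .
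\end{equation}
The quantity $\Sigma$ is symmetric and increasing in $N$ and $M$. It exceeds
43 for $(N,M)=(2,3)$ and 42 for $(1,5)$. This is a contradiction for all
$N+M\geq5$, except for $(1,4)$ and its mirror image. For $(1,4)$ we have
$g_1=\rho_1$, so eq.~(\ref{D}) improves to $D\geq2g_1+cg_2$. This lowers the
right side of eq.~(\ref{h}) by $(4\sqrt3-6)g_1$, which exceeds $h_1/20$
because $h_1<18g_1$. Eq.~(\ref{final}) is then replaced by
\begin{equation}
(\sqrt{12.6}+\sqrt6\,)^2\leq K\big(\tfrac{21}{20}h_1+h_2\big)<35.72 .
\end{equation}
The left side exceeds 35.98, and this completes the proof.

The threshold is sharp. For $N+M\leq4$ the ungauged isotropic fixed point has
$\kappa=1$, and its eigenvalues $\epsilon$, $8\epsilon/(n+8)$ and
$(4-n)\epsilon/(n+8)$ are non-negative \cite{Kos76,Cal03}. Higher loops
cannot change our result at small $\epsilon$. If a stable fixed point has
quartic and squared gauge couplings of order $\epsilon$, its leading term
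satisfies the assumptions made above, and the strict inequality $\kappa<1$
persists by continuity.

An enlarged symmetry might still emerge at a point without a flop line. To
address this, we return to global color and keep only $\phi$ and $\chi$. We
assume that they are inequivalent multiplets with $N,M\geq4$. Let $p$ count
the independent symmetry generators of $V$ that connect them. More precisely,
$p$ is the dimension of the space of commutators $[A,P]$, where $A$ runs over
the Lie algebra of the full symmetry group of $V$. For $SO(N+M)$ one has
$p=NM$. In contrast, {\it at any stable one-loop fixed point}
\begin{equation}
\label{p}
p\leq NM/(N+M).
\end{equation}

To show this, we set $\epsilon=1$ by rescaling, and assume $p>0$. For
inequivalent multiplets $\Lambda(P)$ and $\Lambda(Q)$ are block diagonal, so
eq.~(\ref{gs}) determines them. Symmetry means
$\Lambda([A,X])=[A,\Lambda(X)]$. Taking $X=\openone$ shows that
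$\Lambda(\openone)=\gamma\openone$, with
\begin{equation}
\gamma=(N+2)g_1+Mg_3=(M+2)g_2+Ng_3 .
\end{equation}
Taking $X=P$ shows that the symmetric off-diagonal matrices $[A,P]$ are
eigenvectors of $\Lambda$ with eigenvalue $\gamma'=\gamma-ng_3$. Note that
$D=1-\gamma-\gamma'$. The fixed point equation reads
$\lambda_{ijkl}=\lambda_{ijrs}\lambda_{rskl}+\lambda_{ikrs}\lambda_{rsjl}
+\lambda_{ilrs}\lambda_{rsjk}$. Contracting it with $P_{ij}Q_{kl}$ gives the
sum rule
\begin{equation}
\label{sum}
NMg_3D=\sum_X\tr\,\Lambda(X)^2 ,
\end{equation}
where $X$ runs over an orthonormal basis of the $NM$ symmetric off-diagonal
matrices. The sum is at least $p\gamma'^2$, while
\begin{equation}
ng_3D=\gamma(1-\gamma)-\gamma'(1-\gamma')\leq(\gamma'-\tfrac12)^2 .
\end{equation}
Hence eq.~(\ref{p}) follows once we know that $\gamma'\geq1/4$.

For $S=(\Phi^2)^2/8$ one has $\Omega S=(2\gamma-1)S+12V$ and $\Omega V=V$.
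Either $2\gamma-1$ is an eigenvalue of $\Omega$, or $V=S/(n+8)$ and
$\gamma=(n+2)/(n+8)$. In both cases $\gamma\geq1/2$. It remains to show that
$ng_3\leq1/4$, for which we may assume $g_3>0$. Since
$\sum_X\tr\,X\Lambda(X)=2NMg_3$, the Cauchy-Schwarz inequality bounds the sum
in eq.~(\ref{sum}) from below by $4NMg_3^2$. Thus $D\geq4g_3$, and
eq.~(\ref{stab}) gives $Kg_3\leq2$. For $N,M\geq4$ we have
$6(g_1+g_2)\leq1-D$, so $h_1+h_2\leq2-4D\leq2-16g_3$. Therefore
\begin{equation}
\Sigma g_3\leq Kg_3(h_1+h_2)\leq4-32g_3 .
\end{equation}
Finally, $(N+2)(M+2)\geq(\sqrt{NM}+2)^2$ and $NM\geq4n-16\geq16$ imply
$\Sigma\geq4NM+2n+16\geq16n-32$. Hence $16ng_3\leq4$, as required.

In QCD the matrices $[A,P]$ form a representation of $G$ inside the product
of a diquark and a meson. They are color triplets and antitriplets, so $p$ is
either zero or at least 6. For two flavors eq.~(\ref{p}) gives $p\leq2$. If
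$U(1)_A$ is restored, the left and right-handed diquarks become independent.
With parity included in $G$ we then have $N=12$, $M=8$ and $p\leq4$. For
three massless flavors, the diquarks responsible for color-flavor locking
\cite{Alf99} have $N=36$ components, while $M=18$, and so $p\leq12$. Now the
generators also carry non-zero flavor triality, which requires $p=0$ or
$p\geq18$. In all three cases $p=0$. No continuous symmetry relates the two
condensates at a stable fixed point near four dimensions.

These results leave little room for a generic unified point in the QCD phase
diagram. Near four dimensions, neither the strange quark nor $U(1)_A$
restoration produces one. The color gauge coupling is a further relevant
parameter. Adding scalars to give it an infrared fixed point would not yield
a bicritical point either, because eq.~(\ref{kappa}) would still apply. We do
not claim that eqs.~(\ref{kappa}) and (\ref{p}) extend to $\epsilon=1$.
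Eq.~(\ref{y}) does hold in three dimensions, but it is useful only for
$n\geq8$ and says nothing about the stability of the $SO(5)$ theory. For
QCD it shows that a stable conformal $SO(10)$ point must either have
$\eta\geq1/8$ or have no positive realization. Massless fermions can
stabilize an enlarged symmetry \cite{Jan18}, but at non-zero temperature
quarks have no static modes. An approximate $SO(10)$ symmetry over a limited
range of scales is not excluded. Without fine-tuning, however, the symmetry
breaking coupling near the $O(10)$ fixed point grows at least like
$\xi^{0.27}$ with the correlation length $\xi$, so the symmetry deteriorates
as criticality is approached.

\section*{Acknowledgements}

The question and the $SO(10)$ vector are taken from \cite{Cha00}. Trial
states built from an exact wave function go back to Feynman, and have been
used to bound towers of states in ordered phases \cite{Fey54}. Lower bounds
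on $\Delta_\ell$, complementary to eq.~(\ref{main}), were conjectured in
\cite{Aha21}. The symmetry of $\Omega$ reflects the gradient property of the
flow \cite{Wal75}. The evaluation of the fixed point equation along a single
field direction, and the eigenvalue $2\gamma-1$, are borrowed from
\cite{Bre74}, as reviewed and extended in \cite{Mic84,Ryc19}.

\begin{thebibliography}{99}

\bibitem{Wei83}
D. Weingarten, Phys. Rev. Lett. 51 (1983) 1830;
S. Nussinov, ibid. 2081; E. Witten, ibid. 2351.

\bibitem{Car85}
J. L. Cardy, J. Phys. A18 (1985) L757.

\bibitem{Kos76}
M. E. Fisher and D. R. Nelson, Phys. Rev. Lett. 32 (1974) 1350;
J. M. Kosterlitz, D. R. Nelson and M. E. Fisher, Phys. Rev. B13 (1976) 412.

\bibitem{Zha97}
S.-C. Zhang, Science 275 (1997) 1089.

\bibitem{Cha00}
S. Chandrasekharan and U.-J. Wiese, {\it $SO(10)$ Unification of Color
Superconductivity and Chiral Symmetry Breaking?}, preprint DUKE-TH-00-203
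(2000).

\bibitem{Aha02}
A. Aharony, Phys. Rev. Lett. 88 (2002) 059703; cond-mat/0201576.

\bibitem{Cal03}
P. Calabrese, A. Pelissetto and E. Vicari, Phys. Rev. B67 (2003) 054505,
cond-mat/0209580.

\bibitem{Has11}
M. Hasenbusch and E. Vicari, Phys. Rev. B84 (2011) 125136, arXiv:1108.0491.

\bibitem{Eic13}
A. Eichhorn, D. Mesterh\'azy and M. M. Scherer, Phys. Rev. E88 (2013) 042141,
arXiv:1306.2952.

\bibitem{Che21}
S. M. Chester et al., Phys. Rev. D104 (2021) 105013, arXiv:2011.14647.

\bibitem{Nak16}
Y. Nakayama and T. Ohtsuki, Phys. Rev. Lett. 117 (2016) 131601.

\bibitem{Ree20}
M. Reehorst, M. Refinetti and A. Vichi, {\it Bootstrapping traceless
symmetric $O(N)$ scalars}, arXiv:2012.08533.

\bibitem{Bre74}
E. Br\'ezin, J. C. Le Guillou and J. Zinn-Justin, Phys. Rev. B10 (1974) 892.

\bibitem{Mic84}
L. Michel, Phys. Rev. B29 (1984) 2777.

\bibitem{Ryc19}
S. Rychkov and A. Stergiou, SciPost Phys. 6 (2019) 008, arXiv:1810.10541;
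M. Hogervorst and C. Toldo, JHEP 04 (2021) 068, arXiv:2010.16222.

\bibitem{And52}
P. W. Anderson, Phys. Rev. 86 (1952) 694;
H. Leutwyler, Phys. Lett. B189 (1987) 197.

\bibitem{Sze39}
G. Szeg\H{o}, {\it Orthogonal Polynomials} (American Mathematical Society,
1939), sections 4.7 and 7.33.

\bibitem{Kos14}
F. Kos, D. Poland and D. Simmons-Duffin, JHEP 06 (2014) 091,
arXiv:1307.6856, and references therein.

\bibitem{Has22}
M. Hasenbusch, Phys. Rev. B105 (2022) 054428, arXiv:2112.03783.

\bibitem{Che74}
T. P. Cheng, E. Eichten and L.-F. Li, Phys. Rev. D9 (1974) 2259;
M. E. Machacek and M. T. Vaughn, Nucl. Phys. B249 (1985) 70.

\bibitem{Liu73}
K.-S. Liu and M. E. Fisher, J. Low Temp. Phys. 10 (1973) 655.

\bibitem{Alf99}
M. Alford, K. Rajagopal and F. Wilczek, Nucl. Phys. B537 (1999) 443.

\bibitem{Jan18}
L. Janssen, I. F. Herbut and M. M. Scherer, Phys. Rev. B97 (2018) 041117.

\bibitem{Fey54}
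R. P. Feynman, Phys. Rev. 94 (1954) 262;
T. Koma and H. Tasaki, J. Stat. Phys. 76 (1994) 745.

\bibitem{Aha21}
O. Aharony and D. J. Binder, Phys. Rev. D104 (2021) 126005.

\bibitem{Wal75}
D. J. Wallace and R. K. P. Zia, Ann. Phys. 92 (1975) 142.

\end{thebibliography}

\end{document}
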